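\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\sima}{\mathrel{\overset{\scriptscriptstyle\rm A}{\sim}}}

\begin{document}

\title{Entropy Meters without the Comparison Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason showed that an `entropy meter' assigns a unique additive
entropy to an unscalable system, provided that any two states of every compound
system are adiabatically comparable. For scalable systems they had derived
comparability from physical axioms; for unscalable ones they assumed it. We
derive it here from the existence of equilibrium between the system and the
meter. For systems described by energy and work coordinates, with a closed
accessibility relation obeying Planck's principle, the existence of equilibrium
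with small ideal gas meters and stiff springs is necessary and sufficient for the
existence of entropy. No use is made of scaling or convexity of the system, of
the zeroth law, or of reversible processes given in advance. Systems with
negative heat capacity are included.
\end{abstract}

\section{Introduction}

In \cite{LY99} Lieb and Yngvason constructed the entropy of scalable systems from
the relation $\prec$ of {\it adiabatic accessibility}. Their work has two parts.
The first shows that an entropy exists if any two states of a compound system are
{\it comparable}, i.e., if at least one of them can be reached from the other. The
second derives comparability from physical axioms. It uses the convexity that
comes from recombining scaled copies, a Lipschitz continuous pressure, and five
axioms about thermal contact, among them the zeroth law.

In \cite{LY14} the same authors carried the first part over to systems that
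cannot be scaled, by letting a scalable system serve as an `entropy meter'. Their
Theorem 1 assumes that the meter can drive the system between any state and a
reference state, (B1), and that comparability holds in all products of the state
spaces involved, (B2). The second part was not carried over, and its tools are in
fact unavailable. The entropy of a gravitating body need not be concave
\cite{Th}, and systems with negative heat capacity can violate the zeroth law
\cite{RLL}.

The present paper supplies this second part. Our basic assumption is that a body
and a meter, left in contact with a given total energy, have an {\it equilibrium
state}: one state that can be reached from every initial division of the energy.
In Section \ref{three} we show, for an ideal gas meter and an arbitrary state
space, that (B2) then holds automatically on the set of equilibrium states. In
Section \ref{four} we treat general meters and bodies described by energy and
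work coordinates. There we drop both (B1) and (B2), obtain the entropy on the
whole state space, and prove a converse. The assumptions needed besides
equilibrium are continuity of $\prec$ and Planck's principle, and we show by
examples that neither can be omitted.

{\it Comment:} The existence of equilibrium does assert that certain states are
related by $\prec$. It concerns, however, only one final state for each total
energy, and only processes leading to that state. It relates no states of
different total energy and does not say that any process can be undone.
Reversible processes appear in our conclusions, not in our assumptions.

The closest earlier work, apart from \cite{LY99,LY14}, belongs to the school of
Hatsopoulos and Keenan \cite{HK}, who made the existence of stable equilibrium
the statement of the second law. Its modern versions, due to Zanchini and Beretta,
need no scaling. They assume in addition, however, that any two states are joined
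by a reversible process involving an auxiliary system
(\cite[Assumption 4]{ZB}, \cite[Assumption 1]{BZ}). It is this property that we
prove, with the meter as auxiliary system. Giles \cite{G} takes a form of
comparability as an axiom, and Badiali and El Kaabouchi \cite{BK} keep a modified
scaling law. Without comparability, the Hahn--Banach theorem yields families of
additive monotone functions \cite{F,FL}, but in general not a unique one.

Two of our tools come from elsewhere. The fact that the maximizers of a family of
variational problems determine the maximum up to a constant is the envelope
theorem, used in economics to prove `revenue equivalence' \cite{MS}. The recovery
of a non-concave entropy by means of a strongly curved penalty, here supplied by a
small meter, is the idea of the Gaussian and generalized canonical ensembles
\cite{CETT}. In that setting the entropy is given beforehand, whereas here its
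existence is the issue.

\section{Basic Properties of the Entropy Meter}\label{two}

We begin with the framework of \cite{LY14}. We write $X\sima Y$ if $X\prec Y$ and
$Y\prec X$, and $X\prec\prec Y$ if only the first holds. States of compound systems
are written $(X,Y,\dots)$, order and grouping being immaterial.

The meter is a normal system $\Gamma_0$. It has scaled copies $\lambda\Gamma_0$,
$\lambda>0$, and a non-constant, additive and extensive entropy $S$ whose range is
an interval. We call $Z,Z'$ a {\it meter pair} if both lie in the same product of
scaled copies of $\Gamma_0$. For such a pair $Z\prec Z'$ holds if and only if
$S(Z)\leq S(Z')$. By scaling, $S(Z)-S(Z')$ takes every real value.

The body to be measured has a state space $\Gamma$, for which no scaling is
defined. On products of such spaces and of scaled copies of $\Gamma_0$ we assume
throughout:
\begin{itemize}
\item {\it (A1), (A2) The relation $\prec$ is reflexive and transitive.}
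\item {\it (A3) $X\prec X'$ and $Y\prec Y'$ imply $(X,Y)\prec(X',Y')$.}
\item {\it (A6) If $W_0,W_1\in\Gamma_0$ and $(X,\eps W_0)\prec(Y,\eps W_1)$ for
arbitrarily small $\eps>0$, then $X\prec Y$.}
\item {\it Cancellation: $(X,W)\prec(Y,W)$ implies $X\prec Y$.}
\end{itemize}
The two further hypotheses of \cite[Theorem 1]{LY14}, the first of which involves
reference states $X_1\in\Gamma$ and $Z_0\in\Gamma_0$, are {\it not} assumed
unless we say so:
\begin{itemize}
\item {\it (B1) Each $X\in\Gamma$ satisfies $(X_1,Z')\prec(X,Z_0)\prec(X_1,Z'')$
for some $Z',Z''\in\Gamma_0$.}
\item {\it (B2) Any two states in the same product of state spaces are comparable.}
\end{itemize}

By an {\it entropy} on a set $A\subset\Gamma$ we mean a real function $S$ on $A$
such that, for $X,Y\in A$ and all meter pairs,
\begin{equation}\label{ep}
(X,Z)\prec(Y,Z')\quad\Longleftrightarrow\quad S(X)+S(Z)\leq S(Y)+S(Z').
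\end{equation}
Whether or not there is one, we can define
\begin{equation}
\Delta(X,Y)=\sup\{S(Z)-S(Z')\,:\,(X,Z)\prec(Y,Z')\}\ \in[-\infty,\infty],
\end{equation}
where the supremum is over meter pairs. This function encodes the relation:
\begin{equation}\label{encode}
(X,Z)\prec(Y,Z')\quad\Longleftrightarrow\quad S(Z)-S(Z')\leq\Delta(X,Y).
\end{equation}
Only the implication from right to left needs proof. If the inequality is strict,
there is a meter pair $W,W'$ with $(X,W)\prec(Y,W')$ and
$S(Z)+S(W')\leq S(Z')+S(W)$. Then $(X,Z,W')\prec(X,Z',W)\prec(Y,Z',W')$, and we
cancel $W'$. In the case of equality take $W_0\prec\prec W_1$ in $\Gamma_0$. The
strict case gives $(X,Z,\eps W_0)\prec(Y,Z',\eps W_1)$ for all $\eps>0$, and (A6)
applies.

By cancellation, $\Delta(X,X)=0$, and $X\prec Y$ is equivalent to
$\Delta(X,Y)\geq0$. Performing two processes in succession, each with its own
meter pair, we find for real $t$ that
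\begin{equation}\label{mono}
\Delta(Y,Y')\geq t\quad\Longrightarrow\quad
\Delta(X,Y')\geq\Delta(X,Y)+t\quad\hbox{for all }X.
\end{equation}
If (B1) holds, \eqref{mono} shows first that $\Delta>-\infty$ and then, with
$Y'=X$, that $\Delta$ is finite. The two functions of \cite{LY14} are in that case
$S_-(X)=S(Z_0)+\Delta(X_1,X)$ and $S_+(X)=S(Z_0)-\Delta(X,X_1)$.

{\it Definition of} {\bf linked states.} We say that $X$ and $Y$ are {\it linked}
if $(X,Z)\sima(Y,Z')$ for some meter pair. This is an equivalence relation. By
\eqref{encode} and \eqref{mono} it holds if and only if $\Delta(X,Y)$ and
$\Delta(Y,X)$ are finite and
\begin{equation}\label{link}
\Delta(X,Y)+\Delta(Y,X)\geq0,
\end{equation}
in which case the sum is zero. Applying \eqref{mono} in both directions gives
\begin{equation}\label{cocycle}
\Delta(X,Y')=\Delta(X,Y)+\Delta(Y,Y')\quad\hbox{for all $X$, if $Y$ and $Y'$ are linked.}
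\end{equation}

The following is essentially the algebraic part of the proof of
\cite[Theorem 1]{LY14}. It reduces all conclusions of that theorem to
\eqref{link}.

\begin{prop}\label{alg}
A set $A\subset\Gamma$ has an entropy if and only if any two of its states are
linked. In that case $S(Y)-S(X)=\Delta(X,Y)$, so $S$ is unique up to an additive
constant. If $A_1,\dots,A_m$ have entropies, then the sum of the entropies
characterizes $\prec$ on $A_1\times\dots\times A_m$ and on its products with scaled
copies of $\Gamma_0$. In particular, (B2) holds for these sets.
\end{prop}

\begin{proof}
If \eqref{ep} holds, then $\Delta(X,Y)=S(Y)-S(X)$, which gives \eqref{link}.
Conversely, if all states of $A$ are linked and $X_1\in A$, then
$S=\Delta(X_1,\cdot)$ satisfies \eqref{ep} by \eqref{encode} and \eqref{cocycle}.

Let $X=(X^1,\dots,X^m)$ and $Y=(Y^1,\dots,Y^m)$ lie in the product. Composing the
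meter pairs that link $X^i$ and $Y^i$, we get $(X,W)\sima(Y,W')$ with
$S(W)-S(W')=\sum_i[S(Y^i)-S(X^i)]$. By (A3) and cancellation, $(X,Z)\prec(Y,Z')$
is equivalent to $(Y,Z,W')\prec(Y,Z',W)$, and hence to
$S(Z)+S(W')\leq S(Z')+S(W)$. This is the assertion; for the product without a
meter take $Z=Z'$.
\end{proof}

\section{Entropy for States in Equilibrium with the Meter}\label{three}

From now on the work coordinates of the meter are held fixed during contact with
the body, and its energy is counted from the ground state.
\begin{itemize}
\item {\it (M) The meter has a state $Z(e)$ for every energy $e>0$. The function
$s(e)=S(Z(e))$ is strictly increasing and continuously differentiable, and
$s(e)/e\to0$ as $e\to\infty$.}
\end{itemize}
For concave $s$ the last condition says that the meter can be made arbitrarily
hot. The limit $s(0+)$ may be finite, as Nernst's law demands, or $-\infty$, as for
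an {\it ideal gas}, where $s(e)=c\ln e$. The copy of size $\lambda$ with energy $e$
has the state $Z_\lambda(e)=\lambda Z(e/\lambda)$ and the entropy
$\sigma_\lambda(e)=\lambda s(e/\lambda)$. By (M),
\begin{equation}\label{small}
\lim_{\lambda\to0}\sigma_\lambda(e)=0\quad\hbox{for each }e>0.
\end{equation}

Suppose that body and meter share a total energy $E$, and that the body, of
energy $U(Y)$, is coupled to weights or springs of potential energy $\varphi(Y)$.
The energy left for the meter is $w(Y)=E-U(Y)-\varphi(Y)$. Mathematically, $w$ may
be any real function on a set $N\subset\Gamma$. We call $Y^*\in N$ an
{\it equilibrium state} for $(w,\lambda)$ if $w(Y^*)>0$ and
\begin{equation}\label{eq}
\bigl(Y,Z_\lambda(w(Y))\bigr)\prec\bigl(Y^*,Z_\lambda(w(Y^*))\bigr)
\quad\hbox{for all $Y\in N$ with $w(Y)>0$.}
\end{equation}
It need not be unique.

By \eqref{encode} and \eqref{mono}, an equilibrium state solves many variational
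problems at once. For {\it every} $X\in\Gamma$,
\begin{equation}\label{F}
F_X:=\sup_{Y\in N,\ w(Y)>0}\bigl[\Delta(X,Y)+\sigma_\lambda(w(Y))\bigr]
=\Delta(X,Y^*)+\sigma_\lambda(w(Y^*)).
\end{equation}
Let $\lambda$ and each value $w(Y)$ depend differentiably on a parameter $p$, and
let $Y_p$ be a corresponding equilibrium state. No continuity of $p\mapsto Y_p$ is
assumed. Using $Y_p$ as a trial state at $q$ near $p$, we obtain
\begin{equation}\label{trial}
F_X(q)\geq F_X(p)+\sigma_{\lambda_q}(w_q(Y_p))-\sigma_{\lambda_p}(w_p(Y_p)).
\end{equation}
The increment on the right is differentiable in $q$ and {\it does not depend on}
$X$. The next lemma exploits this. Its proof uses classical arguments about Dini
derivatives, cf.\ \cite{Sa}.

\begin{lem}\label{env}
Let $O\subset\R^d$ be open and convex, and let $\mathcal F$ be a family of upper
semicontinuous functions $O\to[-\infty,\infty)$. Suppose that at each $p\in O$ some
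member of $\mathcal F$ is finite, and that there is a vector $g(p)$ such that
\begin{equation}\label{sub}
F(p+h)\geq F(p)+g(p)\cdot h+o(|h|)\qquad(h\to0)
\end{equation}
for each $F\in\mathcal F$ that is finite at $p$. Then every member that is finite
somewhere is finite and continuous on $O$, and any two such members differ by a
constant.
\end{lem}

\begin{proof}
By \eqref{sub}, a member that is finite at $p$ is finite near $p$ and continuous at
$p$. For the rest we may restrict to lines and take $d=1$.

Suppose first that $F,G\in\mathcal F$ are finite on an open interval $J$. Write
$DF(p)=\liminf_{h\downarrow0}[F(p+h)-F(p)]/h$, so that $DF\geq g$. If $DF(p)>g(p)$,
take a rational $r$ strictly between these values. Then $x\mapsto F(x)-rx$ has a
strict local minimum at $p$: to the right because $r<DF(p)$, and to the left
because of \eqref{sub} and $r>g(p)$. A function has only countably many strict
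local minima, since each is the unique minimizer on some interval with rational
endpoints. Hence $DF=g$ outside a countable set $C$. Since $DG\geq g$, the
continuous function $H=F-G$ satisfies $DH\leq0$ on $J\setminus C$.

Assume that $H(a)<H(b)$ for some $a<b$ in $J$. For small $\eps>0$ the same holds
for $H_\eps(x)=H(x)-\eps x$. Choose $y\notin H_\eps(C)$ with
$H_\eps(a)<y<H_\eps(b)$, and let $p$ be the last point of $[a,b]$ at which
$H_\eps=y$. Then $p\notin C$ and $DH(p)\geq\eps$, a contradiction. So $H$ is
non-increasing. Interchanging $F$ and $G$ shows that $H$ is constant on $J$.

Finally, suppose that a component $J$ of the open set $\{F>-\infty\}$ has an
endpoint $p\in O$, so that $F(p)=-\infty$. Choose $G$ finite at, and hence near,
$p$. Then $F-G$ is a finite constant on the part of $J$ near $p$, and upper
semicontinuity gives $F(p)>-\infty$. This contradiction shows that $J=O$.
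\end{proof}

Our first application needs no coordinates and no topology on $\Gamma$.

\begin{thm}\label{first}
Let the meter be an ideal gas and assume (B1). Let $\mathcal W$ be a convex set of
real functions on $\Gamma$ and $\Lambda\subset(0,\infty)$ an interval, possibly a
single point. Suppose that each $(w,\lambda)\in\mathcal W\times\Lambda$ has an
equilibrium state. Then the set of all these equilibrium states has an entropy. It
is unique and additive, and (B2) holds for this set, as in Proposition \ref{alg}.
\end{thm}

\begin{proof}
By (B1) and \eqref{F} all $F_X$ are finite. Fix $\lambda$ and let
$w_p=(1-p)w_0+pw_1$, with $w_0,w_1\in\mathcal W$ and $0\leq p\leq1$. Since
$\sigma_\lambda(e)=c\lambda\ln(e/\lambda)$,
\[
\lambda\exp\frac{F_X(p)}{c\lambda}
=\sup_{Y\in\Gamma}\ w_p(Y)\exp\frac{\Delta(X,Y)}{c\lambda};
\]
the terms with $w_p(Y)\leq0$ do not affect the supremum. A finite supremum of
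affine functions on an interval is convex and lower semicontinuous, and therefore
continuous, endpoints included. By \eqref{trial} and Lemma \ref{env},
$F_X-F_{X'}$ does not depend on $p$. For fixed $w$ the function
$F_X+c\lambda\ln\lambda$ is a supremum of affine functions of $\lambda$, so in the
same way $F_X-F_{X'}$ does not depend on $\lambda$.

By \eqref{F}, the number $\Delta(X,Y^*)-\Delta(X',Y^*)$ is thus the same for all
equilibrium states $Y^*$. If $X$ and $X'$ are themselves equilibrium states, the
choices $Y^*=X$ and $Y^*=X'$ give $-\Delta(X',X)=\Delta(X,X')$. Hence they are
linked.
\end{proof}

For an ideal gas meter this contains \cite[Theorem 1]{LY14}. Indeed, take
$\Lambda=\{1\}$ and let $\mathcal W$ consist of the non-negative functions with
finite, non-empty support. Under (B2) each of these has an equilibrium state, and
every state of $\Gamma$ occurs. The physically interesting choice, however, is
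$w=E-U-\varphi$. The question is then whether the states that do not occur as
equilibria also have an entropy.

\section{General Comparison Theorem for Non-extensive Systems}\label{four}

Let $\Gamma$ now be a connected open subset of $\R^{1+n}$, $n\geq0$, with points
$(U,V)$, where $U$ is the energy and $V\in\R^n$ the work coordinates. The meter is
any normal system satisfying (M). We make two assumptions about the body.
\begin{itemize}
\item {\it (C) Continuity: For each meter pair $Z,Z'$ the set of $(X,Y)$ with
$(X,Z)\prec(Y,Z')$ is closed in $\Gamma\times\Gamma$.}
\item {\it (P) Planck's principle: $(U,V)\prec\prec(U',V)$ if $U<U'$ and the segment
between these points lies in $\Gamma$.}
\end{itemize}
By \eqref{encode}, (C) says that $\Delta$ is upper semicontinuous on
$\Gamma\times\Gamma$.

Attach the work coordinates to springs of stiffness $\kappa$ and rest position
$v\in\R^n$, and put the body in contact with the meter. If $E$ is the total energy
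and $p=(E,v)$, the meter is left with
\begin{equation}\label{w}
w_p(U,V)=E-U-\tfrac12\kappa|V-v|^2 .
\end{equation}
A {\it window} is a set $N\subset\Gamma$ on which $U$ is bounded below and which
meets each line of constant $V$ in an interval, possibly empty. The assumption
that replaces (B1) and (B2) is the following.
\begin{itemize}
\item {\it (E) Equilibrium: Every state lies in the interior of a window $N$ with
the following property. There are sequences $\lambda_k\to0$ and
$\kappa_k\to\infty$ such that, for each $k$ and each $p$ in the interior of $N$,
there is an equilibrium state for $(w_p|_N,\lambda_k)$ with $\kappa=\kappa_k$.}
\end{itemize}
Alternatively, one can do without springs and assume, as in \cite{LY99}, thermal
equilibrium together with a pressure.
\begin{itemize}
\item {\it (T) Thermal equilibrium: Each maximal interval of constant $V$ in
$\Gamma$, regarded as a state space with $n=0$, satisfies (E).}
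\item {\it (W) Work: For each $(U,V)\in\Gamma$ there are $P\in\R^n$ and a function
$r(h)=o(|h|)$ such that $(U,V)\prec(U-P\cdot h+r(h),\,V+h)$ for all small $h$.}
\end{itemize}

\noindent{\bf Remarks.}

1. If $\Gamma$ is itself a window, one may take $N=\Gamma$. Smaller windows allow
for constrained or metastable equilibrium, which may be the only kind a
gravitating body has.

2. Axioms T1 and T2 of \cite{LY99} say that all divisions of a given energy between
two systems precede one state of their `thermal join', and that this state is
adiabatically equivalent to one of the divisions. Applied to the body and
$\lambda\Gamma_0$ they give (T), if the energy of the body is bounded below at
fixed $V$. We do not need the further requirement in T1 that the join be a simple
system. The zeroth law T3 and transversality T4 are not used, and the last
condition in (M) takes the place of T5.

3. Assumption (W) is a one-sided form of the tangent plane axiom S2 of
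\cite{LY99}, with the Lipschitz condition deleted. The pressure $P$ need not be
unique, continuous or locally bounded. On the other hand, Planck's principle and
the closedness of forward sectors are theorems in \cite{LY99}, proved with the aid
of convexity. Having no convexity, we assume (P) and (C).

\medskip
We can now state the main result.

\begin{thm}\label{main}
Assume (M), (C) and (P), and consider the statements
\begin{itemize}
\item[(a)] (E) holds.
\item[(b)] (T) and (W) hold.
\item[(c)] Any two states in $\Gamma\times\Gamma_0$ are comparable.
\item[(d)] $\Gamma$ has an entropy.
\end{itemize}
Then (c) and (d) are equivalent, and each of (a) and (b) implies them. If
$s(0+)=-\infty$, as for an ideal gas, then (a), (c) and (d) are all equivalent.

The entropy in (d) is continuous, strictly increasing along segments of constant
$V$ and increasing $U$, and unique up to an additive constant. It is additive on
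all products of such systems and scaled copies of the meter, and (B2) holds on all
these products.
\end{thm}

In particular, on every compact subset of $\Gamma$ we have (B1) and $S_-=S_+$, with
$\lambda\Gamma_0$ as the meter, $Z_0=\lambda Z(1)$, and $\lambda$ sufficiently
large.

\begin{proof}
If (d) holds, then $S(Y)-S(X)=\Delta(X,Y)$ is upper semicontinuous in both
variables, so $S$ is continuous. The rest of the last paragraph of the theorem
follows from (P) and Proposition \ref{alg}. Since $\Gamma$ is connected, (d) will
follow whenever each $X_0=(U_0,V_0)$ has a neighborhood whose states are all
linked. Steps 1--3 prove this from (a).

\medskip
{\it STEP 1: The equilibrium states stay near $X_0$.} Take $N$, $\lambda_k$,
$\kappa_k$ as in (E), and write $\sigma_k=\sigma_{\lambda_k}$. Since
$\Delta(X_0,X_0)=0$, by (C) there are $\delta,\rho>0$ such that
\[
Q=\{(U,V)\,:\,|U-U_0|\leq2\delta,\ |V-V_0|\leq2\rho\}
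\]
lies in the interior of $N$ and
\begin{equation}\label{bound}
\Delta\leq1\quad\hbox{on }Q\times Q.
\end{equation}
By (P), $\Delta((U_0-\delta,V_0),(U_0-2\delta,V_0))<0$. Using (C) again and
decreasing $\rho$, we find $\eta>0$ such that
\begin{equation}\label{eta}
\Delta\bigl((U_0-\delta,V),(U_0-2\delta,V')\bigr)\leq-\eta
\quad\hbox{if }|V-V_0|,\ |V'-V_0|\leq2\rho.
\end{equation}
Let $O=\{(E,v):|E-U_0|<\delta/2,\ |v-V_0|<\rho\}$, and choose $R$ with
$U_0+\delta-U\leq R$ on $N$. For $p=(E,v)\in O$ let $Y_p=(U_p,V_p)$ be an
equilibrium state; its dependence on $k$ is suppressed. From $w_p(Y_p)>0$ we get
\begin{equation}\label{apriori}
U_p<E,\qquad w_p(Y_p)\leq R,\qquad |V_p-v|\leq(2R/\kappa_k)^{1/2}.
\end{equation}
From now on $k$ is so large that $(2R/\kappa_k)^{1/2}<\rho$ and, by \eqref{small},
$\sigma_k(R)-\sigma_k(\delta/2)<\eta$.

We claim that $Y_p\in Q$. By \eqref{apriori} the only other possibility is
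$U_p<U_0-2\delta$. In that case $Y_p\prec(U_0-2\delta,V_p)$ by (P), because $N$ is
a window. The state $X_p=(U_0-\delta,v)\in Q$ has $w_p(X_p)>\delta/2$, so
\eqref{eq} gives
\[
\Delta\bigl(X_p,(U_0-2\delta,V_p)\bigr)\geq\Delta(X_p,Y_p)
\geq\sigma_k(\delta/2)-\sigma_k(R)>-\eta.
\]
This contradicts \eqref{eta}.

\medskip
{\it STEP 2: For fixed $k$, Lemma \ref{env} applies on $O$ to the functions $F_X$
with $X\in Q$.} They are less than $+\infty$ by \eqref{F}, \eqref{bound} and
Step 1. The member $F_{X_p}$ is finite at $p$, and \eqref{trial} gives \eqref{sub}.
It remains to prove upper semicontinuity.

Let $p_j\to p$ in $O$. Passing to a subsequence, we may assume that $F_X(p_j)$ has
a limit in $[-\infty,\infty]$ and that $Y_{p_j}\to Y\in Q$. Then $w_p(Y)\geq0$.
With the convention $\sigma_k(0)=\sigma_k(0+)$, (C) gives
\begin{equation}\label{usc}
\lim_jF_X(p_j)\leq\Delta(X,Y)+\sigma_k(w_p(Y)).
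\end{equation}
If $w_p(Y)>0$, the right side is at most $F_X(p)$ by definition. If $w_p(Y)=0$ and
$\sigma_k(0)=-\infty$, it equals $-\infty$. In the remaining case $w_p(Y)=0$ and
$\sigma_k(0)$ is finite. Since $w_p$ is concave, every point $Y'\neq Y$ of the
segment from $X_p$ to $Y$ has $w_p(Y')>0$. This segment lies in $Q$, so by
\eqref{eq}
\[
\Delta(Y',Y_p)\geq\sigma_k(w_p(Y'))-\sigma_k(w_p(Y_p)).
\]
Letting $Y'\to Y$ and using (C), we get
$\Delta(Y,Y_p)\geq\sigma_k(0)-\sigma_k(w_p(Y_p))$. By \eqref{mono} and \eqref{F}
the right side of \eqref{usc} is again at most $F_X(p)$.

\medskip
{\it STEP 3: The limit $k\to\infty$.} Let $X,X'\in O$, and let $\eps>0$ be so small
that $p=X+(\eps,0)$ and $p'=X'+(\eps,0)$ lie in $O$. Then
$w_p(X)=w_{p'}(X')=\eps$, so $F_X(p)$ and $F_{X'}(p')$ are at least
$\sigma_k(\eps)$. By Lemma \ref{env}, $F_X$ and $F_{X'}$ are finite on $O$ and
differ by a constant. Hence
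\begin{equation}\label{swap}
F_X(p')+F_{X'}(p)=F_X(p)+F_{X'}(p')\geq2\sigma_k(\eps).
\end{equation}
Writing $p=(E,v)$, we have $Y_p\prec(E,V_p)$ by (P), and therefore
\[
F_{X'}(p)\leq\Delta\bigl(X',(E,V_p)\bigr)+\sigma_k(R).
\]
By \eqref{apriori}, $(E,V_p)\to p$ as $k\to\infty$. Thus (C) and \eqref{small} give
$\limsup_kF_{X'}(p)\leq\Delta(X',p)$, where $p$ is now regarded as a state. In the
same way $\limsup_kF_X(p')\leq\Delta(X,p')$. From \eqref{swap} we conclude that
\[
\Delta\bigl(X,X'+(\eps,0)\bigr)+\Delta\bigl(X',X+(\eps,0)\bigr)\geq0 .
\]
Letting $\eps\to0$ and using (C) once more, we obtain
$\Delta(X,X')+\Delta(X',X)\geq0$. Both terms are at most $1$, so both are finite.
All states of $O$ are therefore linked, and (a) implies (d).

\medskip
{\it STEP 4: (b) implies (d).} Choose a set $Q\subset\Gamma$ around $X_0$, of the
form used above, satisfying \eqref{bound}. Put $I=[U_0-2\delta,U_0+2\delta]$ and
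$B=\{V:|V-V_0|<\rho\}$. By (T) and Steps 1--3 with $n=0$, the states of
$I\times\{V\}$ are linked for each $V\in B$. By \eqref{cocycle},
\begin{equation}\label{split}
\Delta(X,(U,V))=\Delta(X,(U_0,V))+S_V(U)\quad\hbox{for all }X,
\end{equation}
where $S_V(U)=\Delta((U_0,V),(U,V))$ is an entropy on this segment and hence
continuous in $U$.

Fix a differentiable function $\psi\geq0$ on the interior of $I$ that tends to
$+\infty$ at the endpoints, and set $\psi=+\infty$ there. Then $S_V-\psi$ attains
its finite maximum $m(V)$ at an interior point $U_V$. For $X\in Q$ define
\begin{equation}\label{G}
G_X(V)=\max_{U\in I}\bigl[\Delta(X,(U,V))-\psi(U)\bigr]=\Delta(X,(U_0,V))+m(V).
\end{equation}
By \eqref{split} the maximum is attained at $U_V$ for every $X$. The expression in
brackets is upper semicontinuous on $I\times B$ and at most $1$. Since $I$ is
compact, $G_X$ has the same properties on $B$. Take $P$ and $r$ from (W) at the
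state $(U_V,V)$, and use $U_V-P\cdot h+r(h)$ as a trial value at $V+h$. By
\eqref{mono},
\begin{align*}
G_X(V+h)&\geq\Delta(X,(U_V,V))-\psi\bigl(U_V-P\cdot h+r(h)\bigr)\\
&=G_X(V)+\psi'(U_V)\,P\cdot h+o(|h|).
\end{align*}
The vector $\psi'(U_V)P$ does not depend on $X$, and $G_X(V)$ is finite for
$X=(U_0,V)$. So Lemma \ref{env} applies on $B$. For $X=(U_0,V)$ and $X'=(U_0,V')$
with $V,V'\in B$, it shows that $G_X$ and $G_{X'}$ are finite and differ by a
constant. Evaluating the difference at $V$ and at $V'$ by \eqref{G} gives
$-\Delta(X',X)=\Delta(X,X')$. Thus $X$ and $X'$ are linked, and so are all states
of $I\times B$.

\medskip
{\it STEP 5: (c) and (d) are equivalent.} Clearly (d) implies (c). Assume (c), and
choose $\tau>0$ such that each $t\in[-\tau,\tau]$ is an entropy difference in
$\Gamma_0$. By \eqref{encode} the two closed sets
\[
\{t:t\leq\Delta(X_0,Y)\}\quad\hbox{and}\quad\{t:-t\leq\Delta(Y,X_0)\}
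\]
cover $[-\tau,\tau]$. For $Y$ near $X_0$, (C) shows that the first omits $\tau$ and
the second omits $-\tau$. As the interval is connected, they have a common point.
Hence $X_0$ and $Y$ are linked.

\medskip
{\it STEP 6: (d) implies (a) if $s(0+)=-\infty$.} Let $N\subset\Gamma$ be a compact
box around $X_0$, let $p$ be an interior point, and let $\lambda,\kappa>0$ be
arbitrary. The function $S+\sigma_\lambda\circ w_p$ is continuous on the non-empty
set $\{Y\in N:w_p(Y)>0\}$ and tends to $-\infty$ as $w_p\to0$. It therefore has a
maximizer, which is an equilibrium state by \eqref{ep}.
\end{proof}

Every continuous function on $\Gamma$ that is strictly increasing in $U$ defines,
through \eqref{ep}, a relation satisfying (C), (P) and, for an ideal gas meter,
(E). So no concavity or differentiability of $S$ is hidden in our assumptions, and
the body need not have a temperature. Nevertheless, its entropy can be read off
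from the temperature of the meter and the force in the springs,
\[
T_k(p)=1/\sigma_k'(w_p(Y_p))\quad\hbox{and}\quad P_k(p)=\kappa_k(V_p-v).
\]

\begin{prop}\label{clausius}
Assume (M), (C), (P), (E) and $s(0+)=-\infty$, and let $O$ be the neighborhood in
Step 1. Then for $X,X'\in O$, with the integral taken along the segment from $X$
to $X'$,
\begin{equation}
S(X')-S(X)=\lim_{k\to\infty}\int_X^{X'}\frac{dE+P_k\cdot dv}{T_k}.
\end{equation}
\end{prop}

\begin{proof}
Let $F=F_X$, and fix a large $k$. By Step 3, $F$ is finite and continuous on $O$,
and by \eqref{bound}, $\sigma_k(w_p(Y_p))\geq F(p)-1$. So $w_p(Y_p)$ stays in a
compact subset of $(0,\infty)$ as $p$ runs over the segment, and \eqref{trial}
shows that $F$ is Lipschitz there. Wherever $F$ is differentiable along the
segment, \eqref{trial} gives $dF=(dE+P_k\cdot dv)/T_k$. The integral is thus
$F(X')-F(X)$.

For $p\in O$ we have $\limsup_kF(p)\leq S(p)-S(X)$, as in Step 3. The trial state
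$p-(\eps,0)$ gives $\liminf_kF(p)\geq S(p-(\eps,0))-S(X)$. Since $S$ is continuous,
$F(p)\to S(p)-S(X)$.
\end{proof}

It is natural to ask whether still less would suffice. The following shows that
none of the main assumptions can be dropped, even if (B1) is granted.

\begin{prop}\label{sharp}
In each of the following situations there is a relation that satisfies (A1)--(A3),
(A6), cancellation and (B1), but for which (B2) fails and no entropy exists.
\begin{itemize}
\item[(1)] No small meters: $n=0$; (M), (C), (P) hold; and equilibrium exists for
all $E$ and all $\lambda\geq\lambda_0$, where $\lambda_0>0$ is any given number.
\item[(2)] No hot meters: (C), (P), (E) hold, and so does (M) except for the
condition $s(e)/e\to0$.
\item[(3)] No Planck principle: (M), (C), (E), (T), (W) hold.
\item[(4)] No continuity: (M), (P), (E), (T), (W) hold.
\item[(5)] No pressure: (M), (C), (P), (T) hold.
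\end{itemize}
\end{prop}

\begin{proof}
Take $s(e)=\ln e$, except in Part (2). Given two real functions $S_1,S_2$ on
$\Gamma$, allow a process in a product space if and only if the total entropy does
not decrease, whichever of $S_1$ and $S_2$ is used for all the factors $\Gamma$.
Then (A1)--(A3), (A6) and cancellation hold, and so does (B1), since $s$ takes all
real values. If $S_1-S_2$ is not constant, there are $X,Y$ and $Z,Z'\in\Gamma_0$
with
\[
S_1(Y)-S_1(X)<S(Z)-S(Z')<S_2(Y)-S_2(X),
\]
and then $(X,Z)$ and $(Y,Z')$ are not comparable. An equilibrium state is a common
maximizer of the two functions $S_i+\sigma_\lambda\circ w_p$. We always use the
window $N=\Gamma$.

In Parts (1)--(3) let $\Gamma=(0,\infty)$, so that (T) is (E) and (W) is void. Let
$S_1$ be smooth and equal to $\ln U$ near $0$, and let $S_2-S_1$ be a non-zero,
$C^2$-small, smooth function supported in a compact interval $J$. Each function
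$S_i(U)+\sigma_\lambda(E-U)$ has a maximizer in $(0,E)$, at which
\begin{equation}\label{crit}
S_i'(U)=\sigma_\lambda'(E-U),\qquad S_i''(U)\leq-\sigma_\lambda''(E-U).
\end{equation}
If \eqref{crit} is impossible on $J$, both maximizers lie where $S_1=S_2$, and
either of them maximizes both functions.

PART (1). Here \eqref{crit} implies $S_i''\leq(S_i')^2/\lambda$. Choose $S_1'>0$
everywhere and $S_1''>(S_1')^2/\lambda_0$ on a short interval $J$. Physically, the
heat capacity on $J$ is negative and smaller in magnitude than that of any
available meter.

PART (2). Take $s(e)=e+\ln e$, $S_1=\ln U$ and $J=[2,3]$. Then
$S_i'<1<\sigma_\lambda'$ on $J$.

PART (3). Choose $S_1'<0$ on $J$.

PART (4). On $\Gamma=(0,\infty)\times\R$ let $S_1=\ln U+|V|$. Let $S_2=S_1-1$ on the
line $V=0$ and $S_2=S_1$ elsewhere. The function $S_1+\sigma_\lambda\circ w_p$ tends
to $-\infty$ at the boundary of the bounded region $\{U>0,\ w_p>0\}$, so it has a
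maximizer. There $V\neq0$, because the sum of $|V|$ and a differentiable function
has no local maximum at $V=0$. As $S_2\leq S_1$, this is a common maximizer, and
(E) holds. At fixed $V$ both $S_i$ equal $\ln U$ plus a constant, which gives (P)
and (T). Finally, (W) holds with $P=U\operatorname{sgn}V$ for $V\neq0$, and with
$P=0$, $r=0$ for $V=0$.

PART (5). On the same space take $S_1=\ln U+V$ and $S_2=\ln U-V$. This describes a
piston with dry friction.
\end{proof}

\section{Conclusions}

We have shown that the comparability of states of a non-extensive system need not
be postulated. It follows from the existence of equilibrium with an entropy meter.
The reason is that an equilibrium state maximizes every candidate for the total
entropy simultaneously. The maxima therefore vary in the same way when the energy
or the springs are changed, and in the limit of a small meter and stiff springs the
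candidates themselves agree up to constants.

For a body described by energy and work coordinates, and an ideal gas meter, the
result is an exact criterion. A continuous, additive entropy that increases
strictly with the energy exists if and only if (C), (P) and (E) hold. For a general
state space Theorem \ref{first} gives an entropy on the states that can be held in
equilibrium with the meter. We make no such claim for other non-equilibrium states,
for which comparability is not to be expected in general \cite{LY13}. Proposition
\ref{sharp} shows that it can fail already for states that are unstable in contact
with every available meter.

\end{document}
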